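\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddt}{\frac{d}{dt}}
\begin{document}

\title{\bf Global Classical Large Solutions to Navier--Stokes Equations for Real Gases with Chapman--Enskog Viscosity and Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 1D full compressible Navier--Stokes equations with viscosity and heat conductivity both of size $\theta^\alpha$, as kinetic theory prescribes. The pressure is $R\rho\theta+P_c(\rho)$, where the elastic part $P_c$ grows like $\rho^\gamma$ with $\gamma>2$. It may vanish below any prescribed density. For every $\alpha\in[\frac12,1]$, that is, from hard spheres to Maxwell molecules, we prove that all $H^1$ data with positive density and temperature generate a unique global strong solution. The solution is classical for smooth data, and it converges exponentially to equilibrium. There is no restriction on the size of the data, the specific heat, the Prandtl number or the level of the temperature. Two estimates drive the proof. The first keeps the temperature away from zero before any pointwise bound of the density is known. The second replaces Kazhikhov's representation of the density, which requires constant viscosity, by a multiscale formula.
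\end{abstract}

\section*{Contents}
\noindent 1. Introduction\\
2. Preliminaries\\
3. Proof of Theorem \ref{th1}\\
4. Proof of Theorem \ref{th2}\\
References

\section{Introduction}
We study the one-dimensional flow of a viscous, heat conducting gas. In Eulerian coordinates it obeys
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x+P_x=(\mu u_x)_x,\\
(\rho E)_t+(\rho uE)_x+(Pu)_x=(\mu uu_x)_x+(\kappa\theta_x)_x,
\end{cases}
\end{equation}
for $0<x<1$, $t>0$. The unknowns are the density $\rho$, the velocity $u$ and the absolute temperature $\theta$. Further, $P$ is the pressure, $e$ is the internal energy, $E=e+\frac12u^2$, and $\mu$ and $\kappa$ are the viscosity and the heat conductivity. We prescribe
\begin{equation}\label{IB}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (u,\theta_x)|_{x=0,1}=0.
\end{equation}

For constant viscosity the theory of large solutions is well developed. Kazhikhov and Shelukhin \cite{KS} treated the perfect gas, and Kawohl \cite{Ka} treated real gases. Conductivities $\kappa=\theta^\beta$ were studied by Jenssen and Karper \cite{JK} and by Pan and Zhang \cite{PZ}. Wen and Zhu \cite{WZ} obtained classical solutions with vacuum, for $\kappa\sim1+\theta^q$ and a pressure consisting of a thermal and an elastic part. Li \cite{Li} allowed vacuum with constant $\kappa$. These works bound the density by integrating the momentum equation along particle paths, and this step needs $\mu$ to be independent of $\theta$.

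Wen and Zhu point out in \cite[Remark 1.1]{WZ} that this restriction is not physical, since the viscosity of a gas grows like $\theta^p$ with $0.5\le p\le0.8$. Indeed, for molecules with the repulsive potential $r^{-n}$, the Chapman--Enskog expansion \cite{CC} gives
\begin{equation}\label{CE}
\mu=\mu_0\theta^\alpha,\qquad\kappa=\kappa_0\theta^\alpha,\qquad\alpha=\tfrac12+\tfrac2n .
\end{equation}
Hard spheres correspond to $\alpha=\frac12$ and Maxwell molecules to $\alpha=1$. Global regularity for large data under (\ref{CE}) is a long-standing problem, see \cite{JK}.

The results known to us concern the perfect gas, and each needs a small or large parameter that depends on the data. Liu, Yang, Zhao and Zou \cite{LYZZ} take the adiabatic exponent close to one. Wang and Zhao \cite{WaZ} and Sun, Zhang and Zhao \cite{SZZ} take the exponent of the viscosity close to zero. Most recently, Li, Lu and Shang \cite{LLS} ($\mu\sim\theta^\alpha$, $\kappa\sim\theta^\beta$, $\alpha>2$, $\beta>2\alpha+4$, vacuum allowed) and Chen \cite{Ch} ($\alpha\ge\frac12$, $\alpha+\beta>1$) take the boundary or far-field temperature so large that $\theta$ stays comparable with it. For pressures with an elastic part and nondegenerate temperature-dependent viscosity, Feireisl \cite{Fe} constructed variational solutions in higher dimensions, whose regularity and uniqueness are unknown.

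Here we prove global regularity under (\ref{CE}), with no such parameter, for gases with an elastic pressure.

\medskip
\noindent{\bf Notations:}

(1) $I=[0,1]$. We write $\|\cdot\|_p$ for the $L^p$ norm in space and $H^k$ for the Sobolev spaces.

(2) $\dot f=f_t+uf_x$ is the material derivative, and $\sigma=\mu u_x-P$ is the stress.

(3) $f\asymp g$ means that $f/g$ lies between two positive constants.

\medskip
Our assumptions are as follows.

$(A_1)$: $P=R\rho\theta+P_c(\rho)$ and $e=c_v\theta+e_c(\rho)$, where $R,c_v>0$ and $e_c(\rho)=\int_0^\rho s^{-2}P_c(s)\,ds$.

$(A_2)$: $P_c\in C^\infty(0,\infty)$ is nonnegative and nondecreasing. For some $\gamma>2$ and $a_1,a_2,a_3>0$,
$$a_1\rho^\gamma-a_2\le P_c(\rho)\le a_3(\rho^2+\rho^\gamma).$$

$(A_3)$: $\mu,\kappa\in C^\infty(0,\infty)$. For some $\alpha\in[\frac12,1]$ and $a_4>0$,
$$\mu(\theta)\asymp\kappa(\theta)\asymp\theta^\alpha,\qquad\theta|\mu'(\theta)|+\theta^2|\mu''(\theta)|\le a_4\theta^\alpha .$$

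\begin{Remark}\rm
(i) The splitting in $(A_1)$ is of the type used in \cite{Fe,WZ}. The elastic pressure may be arbitrarily small, and the gas may be exactly perfect up to any prescribed density.

(ii) The ranges of $\alpha$ and $\gamma$ fit the same molecular model. For the potential $r^{-n}$, the energy per particle of a static configuration scales like $\rho^{n/3}$, which gives $P_c=a\rho^{1+n/3}$. For every $n\ge4$ we then have both $\alpha\in(\frac12,1]$ and $\gamma\ge\frac73$.
\end{Remark}

\noindent{\bf Main results:}

\begin{Theorem}\label{th1}
Assume $(A_1)$--$(A_3)$. Let $\rho_0,\theta_0\in H^1(I)$ be positive on $I$, and let $u_0\in H^1_0(I)$. Then (\ref{NS})--(\ref{IB}) has a unique global solution such that, for every $T>0$,
\begin{gather*}
(\rho,u,\theta)\in C([0,T];H^1),\qquad (u,\theta)\in L^2(0,T;H^2),\\
(\rho_t,u_t,\theta_t)\in L^2(0,T;L^2),\qquad\rho>0,\ \theta>0\ \text{ on }I\times[0,T].
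\end{gather*}
If the $2$-periodic extensions of the data (even for $\rho_0,\theta_0$, odd for $u_0$) belong to $H^k$ with $k\ge3$, then $(\rho,u,\theta)\in L^\infty(0,T;H^k)$ and the solution is classical.
\end{Theorem}

\begin{Theorem}\label{th2}
Define $\bar\rho=\int_I\rho_0$, and define $\bar\theta>0$ by $\bar\rho\,e(\bar\rho,\bar\theta)=\int_I\rho_0E_0$. The solution of Theorem \ref{th1} satisfies
$$C^{-1}\le\rho,\theta\le C,\qquad\|(\rho-\bar\rho,u,\theta-\bar\theta)(t)\|_{H^1}\le Ce^{-t/C}\qquad(t\ge0).$$
The constant $C$ depends only on the constitutive laws, on $\|(\rho_0,u_0,\theta_0)\|_{H^1}$, and on $\inf\rho_0$ and $\inf\theta_0$.
\end{Theorem}

\begin{Remark}\rm
(i) Both theorems also hold for periodic data with zero total momentum. This is the case we actually prove.

(ii) We do not treat initial vacuum, nor the perfect gas $P_c\equiv0$. For the latter, Theorem \ref{th1} gives only a continuation criterion: a smooth solution extends as long as its density stays bounded above. To see this, choose $P_c$ to vanish on a slightly larger range of densities.
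\end{Remark}

The usual order of the estimates is density first, temperature second. Under (\ref{CE}) this order is circular. The minimum principle for $\theta$ needs an upper bound of $\rho$, while a bound of $\rho$ needs a viscosity that does not degenerate. We proceed in three steps.

First we bound $\theta$ from below. The stress is the material derivative of a bounded potential $w$, a fact which goes back to Kazhikhov and is used in \cite[Lemma 3.2]{WZ}. Differentiating $\int\rho w\theta^{-\nu}$ produces the good term $\int\rho P\theta^{-\nu}$, as in Lions' pressure estimate \cite{Lio}. It absorbs the cooling by expansion. An induction on $\nu$ and De Giorgi's iteration then finish this step (Lemmas \ref{L4} and \ref{L5}).

Next we bound $\rho$, which requires the time integral of $\sigma/\mu(\theta)$ along a particle path. We decompose $\sigma$ dyadically around the particle, in the manner of a paraproduct \cite{Bo}. Each piece is, up to a transport error, the time derivative of a Galilean invariant relative momentum. The errors are controlled by the dissipation and the pressure (Lemma \ref{L6}).

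Finally we bound $\theta$ from above by rescaling at its maximum (Lemma \ref{L9}), and regularity follows.

The values of $R$ and $c_v$ affect only the constants, so we take $R=c_v=1$. Section 2 collects some known tools. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4.

\section{Preliminaries}

\begin{Lemma}[\cite{KiS}, Lemma II.B.1]\label{St}
Let $Y\ge0$ be nonincreasing on $[k_0,\infty)$. Suppose that $Y(l)\le C(l-k)^{-a}Y(k)^\beta$ for $l>k\ge k_0$, with $a>0$ and $\beta>1$. Then $Y(k_0+d)=0$ for some $d$ that depends only on $C,a,\beta$ and an upper bound of $Y(k_0)$.
\end{Lemma}

\begin{Lemma}[Hardy's inequality]\label{Ha}
Let $L_n=2^{1-n}$ and $B_n=[X-L_n,X+L_n]$, and let $\langle f\rangle_n$ be the mean of $|f|$ over $B_n$. Then
$$\sum_{n\ge N}L_n\langle f\rangle_n\langle g\rangle_n\le C\|f\|_{L^2(B_N)}\|g\|_{L^2(B_N)}.$$
\end{Lemma}
\pf We have $L_n^{1/2}\langle f\rangle_n\le C\sum_{k\ge n}2^{(n-k)/2}\|f\|_{L^2(B_k\setminus B_{k+1})}$. Apply Young's inequality for convolutions. \qed

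\medskip
Below, $Q_r=[y_0-r,y_0+r]\times[t_0-r^2,t_0]$. If an equation holds only after some initial time, all cylinders are cut off at that time.

\begin{Lemma}[\cite{Ar}, \cite{LSU} Chapter III]\label{NA}
Let $a(y,t)$ be measurable with $\Lambda^{-1}\le a\le\Lambda$. There are $C$ and $\delta\in(0,\frac12)$, depending only on $\Lambda$, with the following properties.

(i) Every bounded weak solution of $f_t=(af_y+g)_y$ in $Q_R$ satisfies
$$\osc_{Q_r}f\le C(r/R)^\delta\big(\sup|f|+R\sup|g|\big)\qquad(r\le R).$$
If $Q_R$ is cut off, one adds $R^{1/2}$ times the $C^{1/2}$ seminorm of the initial value inside the bracket.

(ii) The fundamental solution $\Gamma$ of $f_t=(af_y)_y$ on $\mathbb R$ has integral one in each space variable. For time difference $\tau>0$ and distance $d$,
$$C^{-1}\tau^{-1/2}e^{-Cd^2/\tau}\le\Gamma\le C\tau^{-1/2}e^{-d^2/(C\tau)}.$$
\end{Lemma}

\begin{Lemma}\label{Ca}
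If $f_t=(af_y+g)_y$ with $0<a\le\Lambda$ and $g^2\le\epsilon^2a$, then
$$\iint_{Q_r}af_y^2\le C(\Lambda)\big(r(\osc_{Q_{2r}}f)^2+\epsilon^2r^3\big).$$
\end{Lemma}
\pf Multiply the equation by $(f-f(y_0,t_0))\xi^2$, where $\xi$ is a cut-off function for $Q_r\subset Q_{2r}$. \qed

\medskip
We also use the local theory of symmetric hyperbolic--parabolic systems \cite{VH,Se}. Smooth periodic data with $\rho_0,\theta_0>0$ generate a unique smooth solution of (\ref{NS}). Its existence time is bounded below in terms of the $H^3$ norm of the data, $\inf\rho_0$ and $\inf\theta_0$.

\section{Proof of Theorem \ref{th1}}
By reflection we may work on $\Omega=\mathbb R/2\mathbb Z$, with $\int\rho_0u_0=0$. Integrals are taken over one period unless stated otherwise. In this section $C$ and $c$ are positive constants that depend only on the constitutive laws, an upper bound of $T$, $\|(\rho_0,u_0,\theta_0)\|_{H^1}$, $\inf\rho_0$ and $\inf\theta_0$. We first treat smooth data.

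\begin{Theorem}\label{th3}
Let $(\rho_0,u_0,\theta_0)\in C^\infty(\Omega)$ with $\rho_0,\theta_0>0$ and $\int\rho_0u_0=0$. Then the smooth solution is global. On $[0,T]$ it satisfies $c\le\rho,\theta\le C$ and
$$\sup_t\|(\rho,u,\theta)\|_{H^1}^2+\int_0^T\big(\|(u,\theta)\|_{H^2}^2+\|(\rho_t,u_t,\theta_t)\|_2^2\big)\le C.$$
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{th3}:}

Fix $T$ smaller than the maximal existence time. The lemmas below concern the smooth solution on $[0,T]$. It satisfies
\begin{equation}\label{eq}
\dot\rho=-\rho u_x,\qquad\rho\dot u=\sigma_x,\qquad\rho\dot\theta=(\kappa\theta_x)_x+\mu u_x^2-\rho\theta u_x .
\end{equation}
Put
$$b=\frac{\gamma-2}{\gamma-1}\in(0,1),\qquad\varepsilon=\frac b4,\qquad V(t)=\int\Big(\frac{\mu u_x^2}\theta+\frac{\kappa\theta_x^2}{\theta^2}\Big).$$

\begin{Lemma}\label{L1}
With constants independent of $T$,
$$\int(\rho+\rho u^2+\rho\theta+\rho^\gamma+P)\le C,\qquad\int_0^TV\le C,\qquad\min_x\theta\le C,\qquad\max_x\theta\ge c.$$
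Moreover, for every $f\ge0$,
\begin{equation}\label{hol}
\int\rho^2f^b\le C\Big(\int\rho f\Big)^b .
\end{equation}
\end{Lemma}
\pf The first bound follows from conservation of mass and energy and from $(A_2)$. It implies $\min\theta\le C$. By (\ref{eq}), $\ddt\int\rho\log(\theta/\rho)=V$. Since $\int\rho\log\theta\le C$ and $\rho\log\rho\ge-1$, we obtain $\int_0^TV\le C$ and $\int\rho\log\theta\ge-C$. The latter gives $\max\theta\ge c$. Finally, (\ref{hol}) is H\"older's inequality, because $(2-b)/(1-b)=\gamma$. \qed

\begin{Lemma}\label{L2}
The function
$$D(t)=1+V+\|\theta\|_\infty^{1+\alpha-\varepsilon}+\int\big(\mu u_x^2+\theta^{\alpha-1-\varepsilon}\theta_x^2\big)$$
satisfies $\int_0^TD\le C$. Furthermore,
\begin{equation}\label{D1}
\|u\|_\infty^2\le C\int u_x^2\le C(DV)^{1/2}\le CD,\qquad\int\rho^2(1+\theta^{2-\alpha})\le CD .
\end{equation}
\end{Lemma}
\pf Since $\min\theta\le C$, we have $\|\theta\|_\infty^{1+\alpha-\varepsilon}\le C+C\int\theta^{\alpha-1-\varepsilon}\theta_x^2$. Since $\alpha\ge\frac12$, we have $2-\alpha-b<1+\alpha-\varepsilon$. Hence (\ref{hol}) gives, for every $\eta>0$,
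\begin{equation}\label{D2}
\int\rho^2(1+\theta^{2-\alpha})\le C+C\|\theta\|_\infty^{2-\alpha-b}\le C_\eta+\eta\int\theta^{\alpha-1-\varepsilon}\theta_x^2 .
\end{equation}
Multiply $(\ref{eq})_3$ by $\theta^{-s}$, with $s=\varepsilon$ or $s=0$. The Cauchy inequality yields
$$\int\Big(s\kappa\theta^{-1-s}\theta_x^2+\frac12\mu\theta^{-s}u_x^2\Big)\le\frac1{1-s}\ddt\int\rho\theta^{1-s}+C\int\rho^2\theta^{2-\alpha-s}.$$
Take first $s=\varepsilon$ and then $s=0$. With (\ref{D2}) and Lemma \ref{L1}, this gives $\int_0^TD\le C$.

The velocity vanishes somewhere, because $\int\rho u=0$. By H\"older's inequality, $\int u_x^2\le CD^{1-\alpha}V^\alpha$. Since $V\le D$ and $\alpha\ge\frac12$, (\ref{D1}) follows. \qed

\begin{Lemma}\label{L3}
There is a periodic function $w$ with $w_x=\rho u$, $\dot w=\sigma$ and $|w|\le C$.
\end{Lemma}
\pf Let $w=\int_0^t(\sigma-\rho u^2)\,d\tau+\int_0^x\rho_0u_0$. The two identities follow from $(\ref{NS})_2$. We have $\int|w_x|\le C$. Also $\int\mu|u_x|\le CD$, so the mean of $w$ is bounded. \qed

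\medskip
The next lemma is the main step towards the lower bound of the temperature.

\begin{Lemma}\label{L4}
For every $s\ge0$, $\int_0^T\|1/\theta\|_\infty^s\,dt\le C_s$.
\end{Lemma}
\pf The claim is trivial for $s=0$. We show that it passes from $s$ to $3s+\alpha$. Put
$$\lambda=2\alpha+3s,\qquad\nu=2\alpha+2s,\qquad E_\lambda=\int\big(\theta^{\alpha-\lambda-2}\theta_x^2+\theta^{\alpha-\lambda-1}u_x^2\big).$$
Multiplying $(\ref{eq})_3$ by $-\lambda\theta^{-\lambda-1}$, we get
\begin{equation}\label{n1}
\ddt\int\rho\theta^{-\lambda}+cE_\lambda\le C\int\rho^2\theta^{1-\alpha-\lambda}.
\end{equation}
By Lemma \ref{L3} and $(\ref{eq})_3$,
\begin{align*}
\ddt\int\rho w\theta^{-\nu}+\int\rho P\theta^{-\nu}
={}&\int(\mu+\nu w)\rho u_x\theta^{-\nu}+\nu\int\rho u\kappa\theta^{-\nu-1}\theta_x\\
&-\nu\int w\big((\nu+1)\kappa\theta^{-\nu-2}\theta_x^2+\mu\theta^{-\nu-1}u_x^2\big).
\end{align*}
Since $0\le\nu\le\lambda$, we have $E_\nu\le E_\lambda+CV$. The last integral is at most $CE_\nu$. The first integral on the right is at most $CE_\nu+C\int\rho^2(\theta^{1+\alpha-\nu}+\theta^{1-\alpha-\nu})$. The second is at most $CE_\lambda+C\int\rho^2u^2\theta^{-\nu/2}$, because $\alpha+\lambda-2\nu=-\nu/2$.

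As $\alpha\le1$, the exponents $1+\alpha-\nu$, $1-\alpha-\nu$ and $1-\alpha-\lambda$ all lie in $[-\lambda,1-\alpha]$. Also $P\ge c\rho^2-C$ by $(A_2)$. Let
$$Y=\int\rho\big(M+M\theta^{-\lambda}+w\theta^{-\nu}\big),$$
and fix $M$ large. Then $Y\ge\int\rho(1+\theta^{-\lambda})$. Adding $M$ times (\ref{n1}) to the identity above and using (\ref{D1}), we find
$$Y'+E_\lambda+c\int\rho^3\theta^{-\nu}\le CY+CD+C\int\rho^2\big(\theta^{-\lambda}+u^2\theta^{-\nu/2}\big).$$
For every $\eta>0$,
$$\rho^2\theta^{-\lambda}+\rho^2u^2\theta^{-\nu/2}\le\eta\rho^3\theta^{-\nu}+C_\eta\big(\rho\theta^{-\lambda-s}+\rho u^4\big),$$
and $\int\rho u^4\le C\|u\|_\infty^2\le CD$. Therefore
$$Y'+E_\lambda\le C\big(1+\|1/\theta\|_\infty^s\big)Y+CD .$$
Gronwall's inequality gives $\int_0^TE_\lambda\le C$. Since $\max\theta\ge c$, we have $\|1/\theta\|_\infty^{\lambda-\alpha}\le C+CE_\lambda$, and $\lambda-\alpha=3s+\alpha$. \qed

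\begin{Lemma}\label{L5}
$\theta\ge c$ on $\Omega\times[0,T]$.
\end{Lemma}
\pf Let $g=1/\theta$ and $H(t)=1+\|g\|_\infty$. By Lemma \ref{L4}, $H\in L^p(0,T)$ for all $p<\infty$. We have $1/\mu+1/\kappa\le CH$, and $(\ref{eq})_3$ gives
$$\rho\dot g\le(\kappa g_x)_x+\frac{\rho^2}{4\mu}.$$
Choose $k_0\le C$ such that $g(\cdot,0)\le k_0$ and $\min_xg\le k_0$ for all $t$. For $k\ge k_0$ let
$$h_k(t)=\|(g-k)_+\|_\infty,\qquad m_k(t)=\int_{\{g>k\}}\rho,\qquad T_k=\{t:h_k(t)>0\}.$$
Multiply the inequality by $(g-k)_+$, which vanishes somewhere at each time. By (\ref{hol}),
$$\ddt\int\rho(g-k)_+^2+c\,\frac{h_k^2}H\le CHh_km_k^b .$$
Set $Y(k)=\sup_t\int\rho(g-k)_+^2+\int_0^Th_k^2/H$ and $p=1-b/2$. Then
$$Y(k)\le C\int_{T_k}H^3m_k^{2b}\le C\big(\sup_tm_k\big)^{2b}|T_k|^p .$$
For $l>k$ we have $m_l\le(l-k)^{-2}Y(k)$, and by H\"older's inequality
$$|T_l|\le(l-k)^{-2p}\int_0^Th_k^{2p}\le C(l-k)^{-2p}Y(k)^p .$$
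Hence $Y(l)\le C(l-k)^{-2\beta}Y(k)^\beta$ with $\beta=2b+p^2>1$. Lemma \ref{St} gives $g\le C$. \qed

\medskip
From now on $F=1/\mu(\theta)$. By Lemma \ref{L5} and the definition of $D$, we have $c/D\le F\le C$. The next lemma replaces Kazhikhov's formula.

\begin{Lemma}\label{L6}
For each particle path $X(t)$ there is a $C^1$ function $Z(t)$ with $|Z-\log\rho(X,t)|\le C$ and
\begin{equation}\label{Z}
Z'=-F_*P(X,t)+\frac12F_0\int P+\mathcal E .
\end{equation}
Here $F_*=F(X,t)$, $F_0$ is a weighted mean of $F(\cdot,t)$, and
\begin{equation}\label{err}
|\mathcal E|\le C\big(D+F_*\|\rho\|_\infty^\gamma\big)^{1/2}D^{1/3}V^{1/6}.
\end{equation}
Both $Z$ and $Z'$ are jointly continuous in $t$ and the particle label.
\end{Lemma}
\pf We regard all functions as periodic on $\mathbb R$. Integrals containing a cut-off function are over $\mathbb R$. We use the notation of Lemma \ref{Ha} with $X=X(t)$ and $n\ge0$.

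{\it Step 1. Relative momenta.} Put
$$\psi_n=\Big(1-\frac{|x-X|}{L_n}\Big)_+,\quad\chi_n=\psi_n-\psi_{n+1},\quad\omega_n=\osc_{B_n}u,\quad M_n=\int_{B_n}\rho .$$
Then $\chi_n\ge0$, $\sum\chi_n\le1$ and $|\dot\psi_n|\le\omega_n/L_n$ on $B_n$. Also $M_n\le CL_n^{1/2}$, so
\begin{equation}\label{tr}
\sum_nM_n\omega_n^2/L_n\le C\int u_x^2 .
\end{equation}
Define $\zeta_n=(\beta_n-{\bf1}_{\{x<X\}})\psi_n$, where $\beta_n(t)\in(0,1)$ is chosen so that $\int\rho\zeta_n=0$. The jump of $\zeta_n$ moves with the fluid, so also $\int\rho\dot\zeta_n=0$. Now
\begin{align*}
\dot\zeta_n&=(\beta_n-{\bf1}_{\{x<X\}})\dot\psi_n+\beta_n'\psi_n,\\
\zeta_n-\zeta_{n+1}&=(\beta_n-{\bf1}_{\{x<X\}})\chi_n+(\beta_n-\beta_{n+1})\psi_{n+1}.
\end{align*}
In each line the left side has zero integral against $\rho$, and the last term has one sign. Therefore
$$\int\rho|\dot\zeta_n|\le2M_n\omega_n/L_n,\qquad\int\rho|\zeta_n-\zeta_{n+1}|\le2m_n,\qquad m_n:=\int\rho\chi_n>0 .$$
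Integration by parts on both sides of $X$ gives $\int\sigma_x\zeta_n=\sigma_n-\sigma(X,t)$, where
$$\sigma_n=\frac{\beta_n}{L_n}\int_X^{X+L_n}\sigma+\frac{1-\beta_n}{L_n}\int_{X-L_n}^X\sigma .$$
Let $k_n=\int\rho u(\zeta_n-\zeta_{n+1})$. In $k_n$ and in $\int\rho u\dot\zeta_n$ we may replace $u$ by $u-u(X,t)$. Hence
\begin{equation}\label{kn}
|k_n|\le2\omega_nm_n,\qquad k_n'=\sigma_n-\sigma_{n+1}+O(M_n\omega_n^2/L_n).
\end{equation}

{\it Step 2. The corrector.} By $(\ref{eq})_3$, $\rho\dot F=j_x+S$, where
$$j=F'(\theta)\kappa\theta_x,\qquad S=-F''(\theta)\kappa\theta_x^2+F'(\theta)(\mu u_x^2-\rho\theta u_x).$$
By $(A_3)$ and Lemma \ref{L5},
$$|j|\le C|\theta_x|/\theta,\qquad|S|\le C\big(\theta_x^2/\theta^2+u_x^2+\rho|u_x|\big).$$
Let $f_n=\int\rho F\chi_n$, $F_n=f_n/m_n$ and $z_n=k_n/m_n$. Then
$$|m_n'|\le CM_n\omega_n/L_n,\qquad|f_n'|\le C\langle j\rangle_n+\int|S|\chi_n+CM_n\omega_n/L_n .$$
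We define
$$\mathcal K=\sum_{n\ge0}f_n\arctan z_n,\qquad Z=\log\rho(X,t)-\mathcal K .$$
Since $\sum m_n\le C$, we have $|\mathcal K|\le C$. The derivative of the $n$-th term is
$$f_n'\arctan z_n+\frac{F_n}{1+z_n^2}\,(k_n'-z_nm_n').$$
Both $|\arctan z_n|$ and $1-(1+z_n^2)^{-1}$ are at most $C\min(1,\omega_n)$. By (\ref{kn}), this derivative differs from $F_n(\sigma_n-\sigma_{n+1})$ by at most
$$C\Big(F_n\langle\sigma\rangle_n\min(1,\omega_n)+\omega_n\langle j\rangle_n+\int|S|\chi_n+M_n\omega_n^2/L_n\Big).$$
The solution is smooth, so all these series converge uniformly in time and in the particle label. This gives the asserted continuity. Summation by parts yields
$$\sum_nF_n(\sigma_n-\sigma_{n+1})=F_0\sigma_0-F_*\sigma(X,t)+\sum_n(F_{n+1}-F_n)\sigma_{n+1},$$
where $|F_{n+1}-F_n|\le\osc_{B_n}F$ and $\sigma_0=\frac12\int\sigma$. On the other hand,
$$\ddt\log\rho(X,t)=-u_x(X,t)=-F_*(\sigma+P)(X,t).$$
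The terms $F_*\sigma(X,t)$ cancel in $Z'$. Using (\ref{tr}), $\omega_n\le2L_n\langle u_x\rangle_n$ and Lemma \ref{Ha}, we obtain (\ref{Z}) with
\begin{equation}\label{E0}
|\mathcal E|\le C\sum_n\Sigma_n+C\int\Big(u_x^2+\frac{\theta_x^2}{\theta^2}+\rho|u_x|+\mu|u_x|\Big),
\end{equation}
where $\Sigma_n=\langle\sigma\rangle_n\big(\osc_{B_n}F+F_n\min(1,\omega_n)\big)$.

{\it Step 3. The error.} Recall that $D\ge1$ and $D\ge V$. Since $\alpha/(1+\alpha-\varepsilon)\le\frac23$, we have $\int\mu|u_x|\le CD^{5/6}$. If $V\le1$, then $\theta\le C$ and $\int\mu|u_x|\le CV^{1/2}$. Together with (\ref{D1}), this bounds the integral in (\ref{E0}) by $CD^{5/6}V^{1/6}$.

Let $N$ be the first index with $\max_{B_N}\theta\le2\min_{B_N}\theta$. For $n<N$, the temperature varies by more than a factor $2$ in $B_n$. Therefore
$$L_nV\ge c,\qquad\max_{B_n}\theta^{1+\alpha-\varepsilon}\le CL_nD,\qquad\max_{B_n}\mu\le C(L_nD)^{2/3}.$$
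It follows that
$$\Sigma_n\le C\langle\sigma\rangle_n\le\frac C{L_n}+C(L_nD)^{1/3}\Big(\frac D{L_n}\Big)^{1/2}\le CD(L_nD)^{-1/6}.$$
Summing this geometric series and using $L_{N-1}V\ge c$, we get $\sum_{n<N}\Sigma_n\le CD^{5/6}V^{1/6}$.

For $n\ge N$ we have $F\asymp F_*$ on $B_n$, so
$$\Sigma_n\le CF_*L_n\langle\sigma\rangle_n\big(\langle\theta_x/\theta\rangle_n+\langle u_x\rangle_n\big).$$
By Lemma \ref{Ha} and (\ref{D1}), $\sum_{n\ge N}\Sigma_n\le CF_*\|\sigma\|_{L^2(B_N)}(DV)^{1/4}$. Finally, since $\int P_c\le C$,
$$F_*^2\|\sigma\|_{L^2(B_N)}^2\le C\int\big(u_x^2+\rho^2\theta^{2-2\alpha}\big)+CF_*^2\|P_c\|_\infty\le CD+CF_*\|\rho\|_\infty^\gamma .$$
As $(DV)^{1/4}\le D^{1/3}V^{1/6}$, this proves (\ref{err}). \qed

\begin{Lemma}\label{L7}
$c\le\rho\le C$ on $\Omega\times[0,T]$.
\end{Lemma}
\pf Let $Z^*(t)$ be the maximum of $Z$ over all particles. It is Lipschitz, and for a.e.\ $t$ its derivative equals $Z'$ at a maximizing particle. At that particle $\rho\ge c\|\rho\|_\infty$, so $F_*P\ge cF_*\|\rho\|_\infty^\gamma-C$. This term absorbs the part of (\ref{err}) that contains $\|\rho\|_\infty$. Since $F_*\ge c/D$, we get
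\begin{equation}\label{Zs}
(Z^*)'\le CD-c\,e^{\gamma Z^*}/D .
\end{equation}
Thus $\rho\le C$. Now $F_*P\le C(1+\theta^{1-\alpha})\le CD$, so (\ref{Z}) gives $Z'\ge-CD$ for every particle. Hence $\rho\ge c$. \qed

\medskip
We now pass to the mass coordinate $y$, with $dy=\rho\,dx-\rho u\,dt$. Put $v=1/\rho$, $A=\rho\mu$ and $B=\rho\kappa$. Then
\begin{equation}\label{lag}
v_t=u_y,\qquad u_t=(Au_y-P)_y,\qquad\theta_t=(B\theta_y)_y+Au_y^2-\rho\theta u_y .
\end{equation}
By Lemmas \ref{L5} and \ref{L7}, $A\asymp B\asymp\theta^\alpha\ge c$ and $P\le C\theta$. In the rest of this section, derivatives and integrals refer to $(y,t)$.

\begin{Lemma}\label{L8}
$|u|\le C$.
\end{Lemma}
\pf For $k\ge\|u_0\|_\infty$ let $f=(u-k)_+$, $T_k=\{t:f\not\equiv0\}$ and $Y(k)=\sup_t\int f^2+\iint f_y^2$. Since $1+\alpha-\varepsilon\ge\frac54$,
$$\int P^2/A\le C\int\theta^{2-\alpha}\le C\|\theta\|_\infty^{1/2}\le CD^{2/5}.$$
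Multiplying $(\ref{lag})_2$ by $f$, we get $Y(k)\le C\int_{T_k}D^{2/5}\le C|T_k|^{3/5}$. The function $f$ vanishes somewhere at each time, so $\int_0^T\|f\|_\infty^4\le CY(k)^2$. Hence $|T_l|\le C(l-k)^{-4}Y(k)^2$ for $l>k$, and Lemma \ref{St} applies with $\beta=\frac65$. The same argument applies to $-u$. \qed

\begin{Lemma}\label{L9}
$\theta\le C$.
\end{Lemma}
\pf Let $\Theta=\theta(y_1,t_1)$ be the maximum of $\theta$ up to time $T$. We suppose that $\Theta$ is large, in particular $\Theta>2\max\theta_0$, and derive a contradiction.

Let $r$ be the least number such that the set
$$\{|y-y_1|\le r,\ t_1-r^2\Theta^{-\alpha}\le t\le t_1\}$$
contains a point where $\theta=\Theta/2$. This set lies in $\{t>0\}$. Also $r\le C/\Theta$, because $\int\theta\,dy\le C$. Put $\epsilon=\Theta^{-1/2}$ and
$$(U,\vartheta)(z,s)=(\epsilon u,\ \theta/\Theta)\big(y_1+rz,\ t_1+r^2\Theta^{-\alpha}s\big),\qquad z\in\mathbb R,\ -s_0\le s\le0,$$
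where $s=-s_0<-1$ corresponds to $t=0$. Cylinders $Q_R$ have their vertex at the origin. Then
$$0<\vartheta\le1=\vartheta(0,0),\qquad\min_{Q_1}\vartheta=\tfrac12,\qquad|U|\le C\epsilon .$$
The equations become
$$U_s=(aU_z-g)_z,\qquad\vartheta_s=(a_1\vartheta_z)_z+S,\qquad S=aU_z^2-g_1U_z .$$
Here $a\asymp a_1\asymp\vartheta^\alpha$, $g=r\Theta^{-\alpha-1/2}P$ and $g_1=r\Theta^{-\alpha-1/2}\rho\theta$. In particular $g^2+g_1^2\le C\epsilon^2a$, so that
$$S\ge-C\epsilon^2,\qquad|S|\le2aU_z^2+C\epsilon^2 .$$

{\it Step 1. The source is small.} On $Q_1$ we have $a\asymp1$. Lemma \ref{NA}(i) gives $\osc_{Q_R}U\le C\epsilon R^\delta$ for $R\le1$. By Lemma \ref{Ca},
\begin{equation}\label{mor}
\iint_{Q_R}|S|\le C\epsilon^2R^{1+2\delta}\quad(R\le1),\qquad\int_{-\min(4,s_0)}^0\int_j^{j+1}|S|\le C\epsilon^2\quad(j\in\mathbb Z).
\end{equation}

{\it Step 2. The temperature is large on most of $Q_2$.} Let $W=\min(1-\vartheta,\frac14)$. Let $\tilde a=a_1$ where $\vartheta>\frac34$, and $\tilde a=1$ elsewhere. Then $\tilde a\asymp1$. Since $W$ is a concave function of $\vartheta$,
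$$W_s\ge(\tilde aW_z)_z-|S|$$
in the weak sense on $\mathbb R\times(-s_0,0)$. Let $\Gamma(z,s)$ be the fundamental solution for $\tilde a$, from $(z,s)$ to $(0,0)$. We have $\Gamma\le C/R$ on $Q_R\setminus Q_{R/2}$, and $\Gamma\le Ce^{-|z|}$ outside $Q_1$ for $s\ge-4$. Since $W(0,0)=0$, the comparison principle and (\ref{mor}) give
$$\int_{\mathbb R}(\Gamma W)(z,s)\,dz\le\int_s^0\int_{\mathbb R}\Gamma|S|\le C\epsilon^2\qquad\big(-\min(4,s_0)\le s<0\big).$$
At $s=-s_0$ the integral on the left equals $\frac14$. Hence $s_0>4$ when $\Theta$ is large. The lower bound for $\Gamma$ now shows that, for each $\tau\in(0,1)$,
\begin{equation}\label{meas}
\big|\{\vartheta<\tfrac34\}\cap Q_2\big|\le4\tau+C_\tau\epsilon^2 .
\end{equation}

{\it Step 3. It is large everywhere on $Q_1$.} We use De Giorgi's iteration. Let
$$k_j=\tfrac58+2^{-j-3},\qquad R_j=1+2^{-j},\qquad\mathcal A_j=|\{\vartheta<k_j\}\cap Q_{R_j}|.$$
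Let $\xi_j$ be a cut-off function for $Q_{R_{j+1}}\subset Q_{R_j}$. Multiply the inequality $\vartheta_s\ge(a_1\vartheta_z)_z-C\epsilon^2$ by $(k_j-\vartheta)_+\xi_j^2$. We have $a_1\le C$ everywhere, and $a_1\ge c$ where $\vartheta\ge\frac12$. So the function $f=\xi_j(k_j-\max(\vartheta,\frac12))_+$ satisfies
$$\sup_s\int f^2+\iint f_z^2\le C4^j\mathcal A_j .$$
Therefore $\iint f^6\le C(4^j\mathcal A_j)^3$. Since $f\ge2^{-j-4}$ on the set that defines $\mathcal A_{j+1}$, we get $\mathcal A_{j+1}\le C4^{6j}\mathcal A_j^3$. By (\ref{meas}), $\mathcal A_0$ is as small as we wish when $\Theta$ is large. Then $\mathcal A_j\to0$, that is, $\vartheta\ge\frac58$ on $Q_1$. This contradicts $\min_{Q_1}\vartheta=\frac12$. \qed

\begin{Lemma}\label{L10}
For some $\delta>0$, the functions $u(\cdot,t)$ and $\theta(\cdot,t)$ are bounded in $C^\delta$, uniformly on $[0,T]$.
\end{Lemma}
\pf Now $A,B\asymp1$, $P\le C$, and $u_0,\theta_0$ are bounded in $C^{1/2}$. The claim for $u$ is Lemma \ref{NA}(i). By Lemma \ref{Ca}, the source $S=Au_y^2-\rho\theta u_y$ satisfies $\iint_{Q_R}|S|\le CR^{1+2\delta}$ for all cylinders with $R\le2$.

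Fix $Q_R$ with $R\le1$. Let $\theta_1$ solve $\partial_t\theta_1=(B\theta_{1y})_y+S{\bf1}_{Q_R}$ with zero initial value. By Lemma \ref{NA}(ii) and a dyadic decomposition, $|\theta_1|\le CR^{2\delta}$ on $Q_R$. Lemma \ref{NA}(i) applies to $\theta-\theta_1$, and gives $\osc_{Q_{R^2}}\theta\le CR^\delta$. \qed

\begin{Lemma}\label{L11}
We have
$$\sup_t\|(v,u,\theta)\|_{H^1}^2+\int_0^T\big(\|(u,\theta)\|_{H^2}^2+\|(u_t,\theta_t)\|_2^2+\|(u_y,\theta_y)\|_\infty^4\big)\le C.$$
\end{Lemma}
\pf Let $\bar P=P(\bar\rho,\bar\theta)$, and put
$$G=Au_y-(P-\bar P),\quad q=B\theta_y,\quad Y=\int\Big(\frac{G^2}A+vq^2\Big),\quad\mathcal R=\int(G_y^2+q_y^2).$$
We have $\big((G+P-\bar P)/A\big)_t=G_{yy}$ and $(vq)_t=(\kappa\theta_t)_y$. Multiplying these equations by $G$ and $q$, respectively, gives
\begin{align*}
\frac12\ddt\int\frac{G^2}A+\int G_y^2&\le C\int(|G|+G^2)(|\theta_t|+|u_y|),\\
\frac12\ddt\int vq^2+\int\kappa\theta_tq_y&=-\frac12\int u_yq^2 .
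\end{align*}
Here $|\theta_t-q_y|\le C(|u_y|+u_y^2)$ and $|u_y|\le C(|G|+|P-\bar P|)$. Hence
\begin{equation}\label{H1}
Y'+c\mathcal R\le C\int\big(G^4+q^4+G^2+q^2+(P-\bar P)^2\big).
\end{equation}
Let $u^h$ be a mollification of $u$ in $y$ at scale $h$. By Lemma \ref{L10},
\begin{align*}
\int\frac{G^4}A&=-3\int G^2G_y(u-u^h)+\int G^3\Big(u^h_y-\frac{P-\bar P}A\Big)\\
&\le Ch^\delta\|G^2\|_2\|G_y\|_2+C_h\int|G|^3 .
\end{align*}
The same argument applies to $\int q^4/B=\int q^3\theta_y$. Thus $\int(G^4+q^4)\le Ch^{2\delta}\mathcal R+C_h$. Choosing $h$ small, we obtain
\begin{equation}\label{H2}
Y'+Y+c\mathcal R\le C .
\end{equation}
So $G$ and $q$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in $L^4(0,T;L^\infty)$.

Next, $\ell=\log v$ satisfies $\ell_t=(G+P-\bar P)/\mu$. Therefore
$$\ell_{yt}+\frac{\rho P_\rho}\mu\,\ell_y=O\big(|G_y|+(1+|G|)|q|\big).$$
Since $P_\rho\ge\theta\ge c$,
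\begin{equation}\label{H3}
\ddt\int\ell_y^2+c\int\ell_y^2\le C\mathcal R+C\int(q^2+q^4+G^4).
\end{equation}
This bounds $v$ in $H^1$. The remaining bounds follow from $u_t=G_y$, from $(\ref{lag})_3$, and from differentiating $u_y=(G+P-\bar P)/A$ and $\theta_y=q/B$. \qed

\medskip
It remains to bound the higher norms. Let $k\ge2$ and $N=1+\|(v,u,\theta)\|_{H^k}$. The $H^k$ norms of $A$, $B$, $P$ and $\rho\theta$ are at most $CN$, and their $H^1$ norms are bounded. The Leibniz rule and interpolation give
\begin{gather*}
\|\partial_y^k(Au_y)-A\partial_y^{k+1}u\|_2\le C\big(\|\partial_y^ku\|_\infty+N\|u_y\|_\infty\big),\\
\|Au_y^2-\rho\theta u_y\|_{H^{k-1}}\le C\big(1+\|u_y\|_\infty^2\big)N,
\end{gather*}
and the analogue of the first bound holds for $B\theta_y$. Also $\|\partial_y^ku\|_\infty^2\le C\|\partial_y^ku\|_2\|\partial_y^{k+1}u\|_2$, and likewise for $\theta$. The $H^k$ energy estimate for (\ref{lag}) therefore gives
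\begin{equation}\label{Hk}
(N^2)'\le C_k\big(1+\|(u_y,\theta_y)\|_\infty^4\big)N^2 .
\end{equation}
By Lemma \ref{L11}, all $H^k$ norms stay bounded on bounded time intervals. The change of coordinates preserves these bounds. The local theory now shows that the solution is global. This proves Theorem \ref{th3}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th1}:}

Extend the data by reflection, and mollify $(v_0,u_0,\theta_0)$ in the mass coordinate. This preserves the symmetry, the total volume, the zero momentum and the pointwise bounds. The estimates of Theorem \ref{th3} are uniform in the mollification. By the Aubin--Lions lemma, a subsequence of the solutions converges to a solution with the same bounds. Continuity in $H^1$ follows from $(u,\theta)\in L^2H^2\cap H^1L^2$ and $v_t\in L^2H^1$. The symmetry gives the boundary conditions. For $H^k$ data, (\ref{Hk}) is uniform as well. If $k\ge3$, the embedding $H^3\subset C^2$ and the equations show that the solution is classical.

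Finally, take two solutions in the class of the theorem, extend them by reflection and write them in the mass coordinate. Let $\Delta$ be their difference. The $L^2$ energy estimate for (\ref{lag}) gives
$$\ddt\|\Delta\|_2^2\le C\Big(1+\sum_{i=1,2}\|(u_{i,y},\theta_{i,y})\|_\infty^2\Big)\|\Delta\|_2^2 .$$
The coefficient is integrable in time, so $\Delta=0$. \qed

\section{Proof of Theorem \ref{th2}}
In this section the constants do not depend on time. By the approximation above, it suffices to consider smooth periodic solutions. Note that $\bar\theta>0$ by Jensen's inequality, since $\rho e_c(\rho)$ is convex.

\begin{Lemma}\label{L41}
For all $t\ge0$ we have $c\le\rho,\theta\le C$ and $\|(\rho,u,\theta)\|_{H^1}\le C$.
\end{Lemma}
\pf We have $\osc\theta^{\alpha/2}\le CV^{1/2}$. By Lemma \ref{L1}, there is $\eta_0>0$ such that $V(s)\le\eta_0$ implies
$$c\le\theta(\cdot,s)\le C,\qquad\|(u_x,\theta_x)(s)\|_2\le C .$$
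Call such a time $s$ good. Since $\int_0^\infty V\le C$, every interval of some fixed length $T_0$ contains a good time.

Apart from the bounds of Lemma \ref{L1}, Lemmas \ref{L2}--\ref{L5} use only the length of the time interval and the initial value of $\inf\theta$. Restarting them at good times, we get $\theta\ge c$ and
\begin{equation}\label{win}
\int_t^{t+1}D\le C,\qquad\text{hence}\qquad\int_t^{t+1}\frac1D\ge c,
\end{equation}
for all $t\ge0$. In particular, Lemma \ref{L6} and (\ref{Zs}) hold with uniform constants. We rewrite (\ref{Zs}) as
$$\big(e^{-\gamma Z^*}\big)'\ge c/D-CD\,e^{-\gamma Z^*}.$$
By (\ref{win}), $e^{-\gamma Z^*(t)}\ge c$ for $t\ge1$. So $\rho\le C$ for all times.

Now (\ref{err}) gives $|\mathcal E|\le CD^{5/6}V^{1/6}\le\eta D+C_\eta V$ for every $\eta\in(0,1)$. Also $F_0\int P\ge c/D$ and $F_*P(X,t)\le C\rho(X,t)D$. Let $[t_1,t_2]$ be an interval on which $\rho(X,t)\le\eta$. By (\ref{Z}) and (\ref{win}),
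$$Z(t_2)-Z(t_1)\ge c\lfloor t_2-t_1\rfloor-C\eta(t_2-t_1+1)-C_\eta .$$
For a fixed small $\eta$, the right side is bounded below. Hence $\rho\ge c$.

Lemmas \ref{L8}--\ref{L10} use the initial density only through its pointwise bounds. Restarting them at good times, we get $\theta\le C$ and uniform H\"older bounds for $u$ and $\theta$. So (\ref{H1})--(\ref{H3}) hold with uniform constants. Adding a small multiple of (\ref{H3}) to (\ref{H2}) gives the $H^1$ bound. \qed

\medskip
We work in the mass coordinate and put $\bar v=1/\bar\rho$. Let
$$\mathcal H=\int\Big(\frac{u^2}2+\theta-\bar\theta-\bar\theta\log\frac{\theta v}{\bar\theta\bar v}+e_c(\rho)-e_c(\bar\rho)+\bar P(v-\bar v)\Big)dy .$$
The conservation laws and the entropy identity give $\mathcal H'=-\bar\theta V$. By Lemma \ref{L41} and $P_c'\ge0$,
$$\mathcal H\asymp\|(v-\bar v,u,\theta-\bar\theta)\|_2^2,\qquad V\asymp\|(u_y,\theta_y)\|_2^2 .$$

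\begin{Lemma}\label{L42}
$\mathcal H(t)+\int_t^\infty V\le Ce^{-ct}$.
\end{Lemma}
\pf Let $\xi$ be the primitive of $v-\bar v$ with mean zero, so that $\xi_t=u$. Let $\hat\theta(t)$ be the mean of $\theta$. Since $P$ is strictly decreasing in $v$, the Poincar\'e inequality gives
$$\ddt\int u\xi=\int u^2+\int\big(P-P(\bar\rho,\hat\theta)-Au_y\big)(v-\bar v)\le CV-c\|v-\bar v\|_2^2 .$$
Conservation of energy gives $|\hat\theta-\bar\theta|\le C\|(v-\bar v,u)\|_2$. Hence $\mathcal H\le CV+C\|v-\bar v\|_2^2$. For small $\eta$, the quantity $\mathcal H+\eta\int u\xi$ is comparable with $\mathcal H$, and its derivative is at most $-c(\mathcal H+V)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th2}:}

The pointwise bounds are in Lemma \ref{L41}. Since $Y\le C$, the Gagliardo--Nirenberg inequality gives $\int(G^4+q^4)\le\eta\mathcal R+C_\eta Y$ for every $\eta>0$. Moreover,
$$Y+\int(P-\bar P)^2\le C(V+\mathcal H).$$
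By (\ref{H1}) and (\ref{H3}), the function $\mathcal Y=Y+\eta_1\int\ell_y^2$ satisfies, for small $\eta_1>0$,
$$\mathcal Y'+c\mathcal Y\le C(V+\mathcal H).$$
Lemma \ref{L42} now shows that $\mathcal Y$ decays exponentially. Since $\|(v-\bar v,u,\theta-\bar\theta)\|_{H^1}^2\le C(\mathcal Y+\mathcal H)$, returning to Eulerian coordinates completes the proof. \qed

\end{document}
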